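\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathtt{o}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tm}[1]{\mathtt{#1}}
\newcommand{\nt}[1]{\mathit{#1}}
\newcommand{\TRUE}{\mathsf{t}}
\newcommand{\FALSE}{\mathsf{f}}

\title{A Short Proof of the Complexity of Model Checking\\
Recursion Schemes for Trivial and Disjunctive Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi and Ong proved that model checking order-$n$ recursion schemes is
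$n$-EXPTIME complete for alternating tree automata with a trivial acceptance
condition, and $(n-1)$-EXPTIME complete for disjunctive parity automata. We give
a short, self-contained proof of both results, including hardness for a fixed
automaton and for a fixed scheme. The two upper bounds come from one finite
model, which shrinks by an exponential when its elements are required to
preserve unions. The four lower bounds come from one small program that
simulates a Turing machine.
\end{abstract}

\section{Introduction}

A higher-order recursion scheme is a simply-typed recursive program that
generates a possibly infinite tree. Its model checking problem asks whether a
given alternating parity tree automaton (APT) accepts that tree. Ong~\cite{Ong}
showed that the problem is $n$-EXPTIME complete at order $n$. Kobayashi and
Ong~\cite{KO11} then determined its complexity for two classes of automata used
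in program verification: \emph{trivial} APT, which express safety properties,
and \emph{disjunctive} APT, which express the existence of a path with an
$\omega$-regular property.

Their proof rests on several substantial results. The lower bounds combine
Engelfriet's theorems on higher-order pushdown automata~\cite{Eng} with a
translation of those automata into schemes~\cite{KNU}. The upper bound for
disjunctive APT is sketched by revisiting the completeness proof of an
intersection type system~\cite{KO09}, and again by revisiting the
game-semantic argument of~\cite{Ong}. Later work has simplified parts of this
picture (see Section~\ref{sec:related}). To our knowledge, however, the saving
of an exponential under a parity condition has still depended on the machinery
for general parity automata.

The aim of this paper is to prove the whole theorem directly.

\begin{thm}[Kobayashi and Ong]\label{thm:main}
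Fix $n\ge1$. Deciding whether an APT accepts the tree generated by an order-$n$
recursion scheme is
\begin{enumerate}
\item[(i)] $n$-EXPTIME complete for trivial APT, and
\item[(ii)] $(n-1)$-EXPTIME complete for disjunctive APT.
\end{enumerate}
The upper bounds hold in the combined size of the scheme and the automaton. Each
lower bound holds for some fixed automaton, and also for some fixed scheme.
\end{thm}

Here $0$-EXPTIME is P, and reductions use logarithmic space. The proof has two
ingredients.
\begin{enumerate}
\item[(a)] Both classes of automata reduce at once to B\"uchi automata. For
these, acceptance is computed by one greatest fixpoint around one least fixpoint
in a finite model, and correctness follows from two short inductions. The
inductions remain valid if the model is cut down to the functions that preserve
a given relation. For disjunctive APT we take the relation $X\cup Y=Z$. The
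saving of an exponential is then a matter of counting.
\item[(b)] A fixed order-$k$ program on bit vectors decides any given language
in $k$-EXPTIME. A trivial APT can evaluate this program as it stands. A
disjunctive APT can evaluate it once Booleans are replaced by pairs of
continuations, which raises the order by one.
\end{enumerate}
We use no earlier theorem about schemes, pushdown automata or games. The only
outside facts are K\"onig's lemma and textbook properties of Turing machines.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:triv} develops both
ingredients and proves part~(i). Section~\ref{sec:disj} reuses them for
part~(ii). Section~\ref{sec:related} compares the proof with earlier work and
credits the ideas that it borrows.

\section{Preliminaries}\label{sec:pre}

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class $k$-EXPTIME
consists of the languages decidable in time $\exp_k(\poly)$. We write $[\phi]$
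for the truth value, $1$ or $0$, of a statement $\phi$.

\subsubsection*{Higher-Order Recursion Schemes}

A \emph{type} has the form $\kappa_1\to\cdots\to\kappa_r\to\T$ with $r\ge0$. Its
\emph{order} is $0$ if $r=0$, in which case it is the \emph{ground} type $\T$.
Otherwise its order is one more than the largest order of a $\kappa_i$.

A \emph{recursion scheme} has finitely many \emph{terminals} $a$, of types
$\T\to\cdots\to\T$, and finitely many typed \emph{non-terminals} $F$, among them
a ground start symbol $S$. Each $F$ has one rule $F\,\bar x\to t_F$. Both sides
of the rule are ground, and the \emph{body} $t_F$ is built by application from
terminals, non-terminals and the variables $\bar x=x_1\cdots x_r$. The order of
the scheme is the largest order of a non-terminal. Its size includes the types
of its symbols.

A term is \emph{closed} if it has no variables. A closed ground term has the
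form $a\,\bar u$ or $F\,\bar u$, and the latter \emph{unfolds} to
$t_F[\bar u/\bar x]$. If repeated unfolding takes $t$ to $a\,u_1\cdots u_r$,
then the \emph{tree of $t$} has root $a$ and has the trees of $u_1,\dots,u_r$ as
its immediate subtrees. Otherwise it is a single leaf $\bot$. The scheme
\emph{generates} the tree of $S$. As in~\cite{KO11}, the input schemes are those
whose trees contain no $\bot$. This is guaranteed if every body begins with a
terminal, as will be the case in all our reductions.

\subsubsection*{Alternating Parity Tree Automata}

An APT has a finite set $Q$ of states, an initial state, priorities
$\Omega:Q\to\mathbb N$, and a transition function $\delta$. For a terminal $a$
of arity $r$, the transition $\delta(q,a)$ is a formula built with $\land$ and
$\lor$ from $\TRUE$, $\FALSE$ and atoms $(i,p)\in\{1,\dots,r\}\times Q$. Since
auxiliary terms may generate $\bot$, we put $\delta(q,\bot)=\FALSE$.

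A \emph{run} from $q$ starts at the root in state $q$. At a node labelled $a$ in
state $q'$, it chooses a set of atoms satisfying $\delta(q',a)$. For each chosen
$(i,p)$ it continues at the $i$-th child in state $p$. The run is
\emph{accepting} if, on each of its infinite branches, the largest priority seen
infinitely often is even.

For a closed ground term $t$, let $\Acc(t)$ be the set of states from which the
tree of $t$ has an accepting run. Model checking asks whether $\Acc(S)$ contains
the initial state. Clearly
\begin{equation}\label{eq:acc}
\begin{aligned}
\Acc(F\,\bar u)&=\Acc(t_F[\bar u/\bar x]),\\
\Acc(a\,\bar u)&=\{q \mid \{(i,p)\mid p\in\Acc(u_i)\}\text{ satisfies }\delta(q,a)\}.
\end{aligned}
\end{equation}

An APT is \emph{trivial} if it has a single priority, which is even. It is
\emph{disjunctive} if $\land$ does not occur in $\delta$. It is a
\emph{B\"uchi} APT if its priorities lie in $\{1,2\}$; we then write $B$ for the
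set of states of priority $2$. A trivial APT may be regarded as a B\"uchi APT
with $B=Q$.

\section{Trivial APT and Their Model Checking Problem}\label{sec:triv}

\subsection{Upper Bound}\label{sec:upper}

We prove the upper bound for B\"uchi APT, because Section~\ref{sec:disj} needs
that case.

\begin{thm}\label{thm:buchi}
For $n\ge1$, model checking order-$n$ schemes against B\"uchi APT is in
$n$-EXPTIME.
\end{thm}

Fix a scheme and a B\"uchi APT. The idea is to divide a run into \emph{rounds},
each ending with a transition from a state in $B$. Every term receives two
values: one for the current round and one for later rounds. A transition from
$B$ consults the later values of the children, and any other transition consults
their current values. Thus, for a terminal $a$ of arity $r$ and sets
$X_i,X_i'\subseteq Q$, we define the monotone function
\[
\begin{aligned}
\hat a\bigl((X_1,X_1'),\dots,(X_r,X_r')\bigr)
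 ={}&\{q\notin B\mid \{(i,p)\mid p\in X_i\}\text{ satisfies }\delta(q,a)\}\\
 {}\cup{}&\{q\in B\mid \{(i,p)\mid p\in X_i'\}\text{ satisfies }\delta(q,a)\}.
\end{aligned}
\]
Given any map $W$ from closed ground terms to subsets of $Q$, define maps
$W_0\subseteq W_1\subseteq\cdots$ (inclusion being pointwise) by
\[
\begin{aligned}
W_0(t)&=\emptyset,\\
W_{k+1}(F\,\bar u)&=W_k(t_F[\bar u/\bar x]),\\
W_{k+1}(a\,\bar u)&=\hat a\bigl((W_k(u_1),W(u_1)),\dots,(W_k(u_r),W(u_r))\bigr),
\end{aligned}
\]
and let $W_\infty$ be their union. So $q\in W_\infty(t)$ means that one round
can be completed from $q$ on $t$, arriving in $W$. More precisely, there is a
finite initial piece of a run in which each branch either ends, or is cut just
after its first transition from $B$, at a term $u$ and a state in $W(u)$. The
index $k$ bounds the number of transitions and unfoldings along a branch of the
piece.

\begin{lem}\label{lem:round}
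\textup{(a)} $\Acc\subseteq\Acc_\infty$. \quad
\textup{(b)} If $W\subseteq W_\infty$, then $W\subseteq\Acc$.
\end{lem}

\begin{proof}
(a) Cut each branch of an accepting run just after its first transition from
$B$. What remains is finitely branching and has no infinite branch, so it is
finite. The runs that start at the cuts are accepting.

(b) Take a finite piece for $q\in W(t)$. By hypothesis we can attach another
such piece at each cut, and so on. An infinite branch of the resulting run
crosses infinitely many cuts, so it visits $B$ infinitely often.
\end{proof}

\subsubsection*{The Model}

Relations on sets extend to pairs and tuples componentwise. An $l$-ary relation
$R$ is \emph{reflexive} if $R(x,\dots,x)$ always holds. A function $f$
\emph{preserves} $R$ if $R(e_1,\dots,e_l)$ implies $R(f(e_1),\dots,f(e_l))$.

Fix a set $\mathcal R$ of reflexive relations on $2^Q$ that contains $\subseteq$
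and whose members are preserved by every $\hat a$. For
Theorem~\ref{thm:buchi} it is enough to take $\mathcal R=\{\subseteq\}$.

\begin{defi}
For $\kappa=\kappa_1\to\cdots\to\kappa_r\to\T$, define by induction
\[
\Arg_\kappa=D_{\kappa_1}^2\times\cdots\times D_{\kappa_r}^2,\qquad
D_\kappa=\{f:\Arg_\kappa\to2^Q\mid f\text{ preserves every }R\in\mathcal R\}.
\]
On $D_\kappa$, let $R(f_1,\dots,f_l)$ hold if $R(e_1,\dots,e_l)$ implies
$R(f_1(e_1),\dots,f_l(e_l))$ for all $e_1,\dots,e_l\in\Arg_\kappa$.
\end{defi}

In particular $D_\T=2^Q$. Each $R$ is reflexive on $D_\kappa$ by definition. The
relation $\subseteq$ on $D_\kappa$ is pointwise inclusion, and the constant
functions $\emptyset$ and $Q$ are its least and greatest elements.

For $f\in D_{\sigma\to\tau}$ and $e\in D_\sigma^2$, let $f(e)$ denote $f$ with
its first argument fixed to $e$. By reflexivity $f(e)\in D_\tau$, and by
definition the map $(f,e)\mapsto f(e)$ preserves every $R$. Hence so does the
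following application of pairs:
\[
(f,f')\cdot(d,d')=\bigl(f(d,d'),\;f'(d',d')\bigr).
\]
In the second component the current round is over, so only later values occur.

Let $\Env$ be the set of families $Y=(Y_F)_F$ with $Y_F\in D_\kappa$ for each
non-terminal $F$ of type $\kappa$. Given $Y,Z\in\Env$ and an assignment $\rho$
of pairs to variables, a term $t$ of type $\kappa$ has the value
$\sem t^{Y,Z}_\rho\in D_\kappa^2$ given by
\[
\sem a=(\hat a,\hat a),\qquad \sem F=(Y_F,Z_F),\qquad \sem x=\rho(x),\qquad
\sem{t\,u}=\sem t\cdot\sem u .
\]
Put
\[
\Phi(Y,Z)_F(\bar e)=\text{the first component of }
\sem{t_F}^{Y,Z}_{\bar x\mapsto\bar e}.
\]
By induction on $t$, the map $(Y,Z,\rho)\mapsto\sem t^{Y,Z}_\rho$ preserves
every $R$. Fixing $Y$ and $Z$ shows that $\Phi(Y,Z)\in\Env$. Fixing $\rho$ shows
that $\Phi$ is monotone. Since $\Env$ is a finite poset with a least and a
greatest element, the fixpoint
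\[
Z^*=\nu Z.\,\mu Y.\,\Phi(Y,Z)
\]
exists. It is reached by iterating $Y$ upwards from the least element, inside an
iteration of $Z$ downwards from the greatest.

\begin{prop}\label{prop:exact}
For every choice of $\mathcal R$ as above, $Z^*_S=\Acc(S)$.
\end{prop}

\begin{proof}
For each inclusion we define, by induction on types, a relation between pairs
and closed terms that is \emph{preserved by application}: if $e$ is related to
$t$ and $e'$ to $u$, then $e\cdot e'$ is related to $t\,u$. Any such relation
has the following property, by induction on $t$.
\begin{quote}
$(*)$ If $(\hat a,\hat a)$ is related to $a$ for all $a$, $(Y_F,Z_F)$ to $F$ for
all $F$, and $e_i$ to $u_i$ for all $i$, then
$\sem t^{Y,Z}_{\bar x\mapsto\bar e}$ is related to $t[\bar u/\bar x]$.
\end{quote}
Below, $\bar u$ and $\bar e$ always denote full lists of arguments.

\medskip\noindent\emph{The inclusion $Z^*_S\subseteq\Acc(S)$.}
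For closed $t$, the two components of $\sem t^{Z^*,Z^*}$ are equal; call them
$|t|$. Let $W(t)=|t|$ for ground $t$. Say that $(d,d')$ \emph{supports} $t$ if
$d'=|t|$ and
\[
d(\bar e)\subseteq W_\infty(t\,\bar u)
\quad\text{whenever each $e_i$ supports $u_i$.}
\]
This is preserved by application: for the first component by definition, and for
the second because $|t\,u|=|t|(|u|,|u|)$.

The pair $(\hat a,\hat a)$ supports $a$. Indeed, if each $e_i=(X_i,X_i')$
supports $u_i$, then $X_i'=W(u_i)$, and $X_i\subseteq W_k(u_i)$ for all large
$k$. Hence $\hat a(\bar e)\subseteq W_{k+1}(a\,\bar u)$ for large $k$.

Let $Y^0$ be the least element of $\Env$, and let $Y^{k+1}=\Phi(Y^k,Z^*)$. We
show by induction on $k$ that $(Y^k_F,Z^*_F)$ supports $F$ for every $F$. This
is clear for $k=0$. If it holds for $k$ and each $e_i$ supports $u_i$, then
$(*)$ gives
\[
Y^{k+1}_F(\bar e)\subseteq W_\infty(t_F[\bar u/\bar x])=W_\infty(F\,\bar u).
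\]
For large $k$ we have $Y^k=Z^*$. So, by $(*)$, the pair $(|t|,|t|)$ supports
every closed $t$. At ground type this says that $W\subseteq W_\infty$.
Lemma~\ref{lem:round}(b) gives $Z^*_S=W(S)\subseteq\Acc(S)$.

\medskip\noindent\emph{The inclusion $\Acc(S)\subseteq Z^*_S$.}
Write $t\le_k d$ if, for all $j\le k$,
\[
\Acc_j(t\,\bar u)\subseteq d(\bar e)
\quad\text{whenever each $e_i$ $j$-covers $u_i$.}
\]
Here $(d,d')$ \emph{$j$-covers} $u$ if $u\le_j d$ and $u\le_\infty d'$, and
$\le_\infty$ means $\le_l$ for all $l$. If $(d,d')$ $k$-covers $u$, then it
$j$-covers $u$ for every $j\le k$, and $(d',d')$ $j$-covers $u$ for every $j$.
These two facts show, for the first and second component respectively, that
$k$-covering is preserved by application.

We have $a\le_\infty\hat a$. Indeed, if each $e_i=(X_i,X_i')$ $j$-covers $u_i$,
then $\Acc_j(u_i)\subseteq X_i$. Also
$\Acc(u_i)\subseteq\Acc_\infty(u_i)\subseteq X_i'$ by
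Lemma~\ref{lem:round}(a). Hence
$\Acc_j(a\,\bar u)\subseteq\Acc_{j+1}(a\,\bar u)\subseteq\hat a(\bar e)$.

Now suppose that $F\le_\infty Z_F$ for every $F$, and that $Y=\Phi(Y,Z)$. We
show by induction on $k$ that $F\le_k Y_F$ for every $F$. This is clear for
$k=0$. In the step from $k$ to $k+1$, only $j=k+1$ is new. If each $e_i$
$(k+1)$-covers $u_i$, then $(*)$, applied to $k$-covering, gives
\[
\Acc_{k+1}(F\,\bar u)=\Acc_k(t_F[\bar u/\bar x])
\subseteq\Phi(Y,Z)_F(\bar e)=Y_F(\bar e).
\]
Thus the property ``$F\le_\infty Z_F$ for every $F$'' passes from $Z$ to
$\mu Y.\Phi(Y,Z)$. The greatest element of $\Env$ has this property, and
therefore so does $Z^*$. In particular
$\Acc(S)\subseteq\Acc_\infty(S)\subseteq Z^*_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buchi}]
Let $s$ be the size of the input. For each type $\kappa$ occurring in the
scheme,
\begin{equation}\label{eq:count}
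|\Arg_\kappa|\le\bigl(\max\nolimits_i|D_{\kappa_i}|\bigr)^{2s},\qquad
|D_\kappa|\le2^{|Q|\cdot|\Arg_\kappa|},
\end{equation}
where an empty maximum is $1$. By induction, a type of order $j$ has
$|\Arg_\kappa|\le\exp_j(\poly(s))$ and $|D_\kappa|\le\exp_{j+1}(\poly(s))$. We
list $D_\sigma$ for each argument type $\sigma$ by generating all tables and
testing whether they preserve the relations. These types have order below $n$,
so this takes time $\exp_n(\poly(s))$.

Let $N$ bound all the numbers $|\Arg_\kappa|$, and store the values of terms as
tables. One evaluation of $\Phi$ takes time $\poly(s,N)$. A strict chain in
$\Env$ has at most $s^2N$ steps, so the two nested iterations compute $Z^*$ in
time $\poly(s,N)$. Since $N\le\exp_n(\poly(s))$,
Proposition~\ref{prop:exact} completes the proof.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

All the lower bounds are obtained from the following small language.

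\begin{defi}
A \emph{vector program} is a recursion scheme whose terminals are constants $c$,
unary symbols $\pi$, and a ternary symbol $\tm{if}$, all of which occur fully
applied. An \emph{interpretation} $I$ of \emph{width} $m$ has the
\emph{positions} $0,\dots,m-1$. It makes each $c$ a function from positions to
$\{0,1\}$, and each $\pi$ a permutation of the positions. The constants $0,1$
and the unary symbol $\tm{id}$ have their obvious meanings. The judgement
$t\Downarrow_p b$, ``$t$ has the bit $b$ at position $p$'', is defined
inductively by
\[
c\Downarrow_p c(p)\qquad
\frac{t\Downarrow_{\pi(p)}b}{\pi\,t\Downarrow_p b}\qquad
\frac{t\Downarrow_p b'\quad u_{b'}\Downarrow_p b}
     {\tm{if}\,t\,u_1\,u_0\Downarrow_p b}\qquad
\frac{t_F[\bar u/\bar x]\Downarrow_p b}{F\,\bar u\Downarrow_p b}.
\]
The program \emph{returns} $b$ if $S\Downarrow_0 b$. It is \emph{flat} if each
body has the form $c$, $\pi\,t$ or $\tm{if}\,t\,u\,v$, where $t,u,v$ contain no
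terminals.
\end{defi}

Every program can be made flat without changing its order or its result. In a
rule for $F\,\bar x$, replace each proper subterm $u$ that begins with a
terminal by $G\,\bar x$, with a new rule $G\,\bar x\to u$, and repeat. Then
replace each terminal-free body $t$ by $\tm{id}\,t$.

\begin{prop}\label{prop:program}
Let $k\ge0$ and $L\in k$-EXPTIME.
\begin{enumerate}
\item[(a)] There is a fixed flat order-$k$ program that returns $[w\in L]$ under
an interpretation $I_w$ computable from $w$ in logarithmic space.
\item[(b)] There is a flat order-$k$ program $P_w$ with terminals
$0,1,\tm{id},\tm{if}$, computable from $w$ in logarithmic space, that returns
$[w\in L]$ at width $1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following abbreviations:
\[
\begin{aligned}
\neg t&=\tm{if}\,t\,0\,1,& t\land u&=\tm{if}\,t\,u\,0,\\
t\lor u&=\tm{if}\,t\,1\,u,\qquad& t\oplus u&=\tm{if}\,t\,(\neg u)\,u.
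\end{aligned}
\]
Note that $t\lor u$ does not evaluate $u$ at a position where $t$ has the
bit~$1$.

\medskip\noindent\emph{The machine.}
Take a deterministic one-tape machine for $L$ that never moves left of cell~$0$.
Write its configurations over a finite alphabet $\Gamma$, recording the state in
the scanned cell. Let $\square$ be the blank. We may assume that the machine
accepts by keeping a special symbol $\mathit{acc}\in\Gamma$ in cell $0$ forever,
and never produces that symbol otherwise.

Choose $m>|w|$, polynomial in $|w|$, so that $M=\exp_k(m)$ exceeds the running
time by at least~$2$. The machine then behaves in the same way on a circular
tape of $M$ cells. Let $K(h,i)$ be the content of cell $i-h$ at time $h$, where
cells are numbered modulo $M$. For a fixed function $g:\Gamma^3\to\Gamma$ we
have
\begin{equation}\label{eq:tableau}
K(h,i)=g\bigl(K(h-1,i-2),\,K(h-1,i-1),\,K(h-1,i)\bigr)\qquad(0<h<M).
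\end{equation}
Moreover, $w\in L$ if and only if $K(M-1,M-1)=\mathit{acc}$. The shift by $h$
ensures that only predecessors are needed in \eqref{eq:tableau}.

\medskip\noindent\emph{Part (a) for $k=0$.}
Use the $M^2$ pairs $(h,i)$ as positions, with $(0,0)$ as position $0$. Let
$\tm{up}$ and $\tm{left}$ decrement $h$ and $i$ respectively, modulo $M$. Let
$\tm{start}(h,i)=[h=0]$ and $\tm w_\gamma(h,i)=[K(0,i)=\gamma]$. The rules are
$S\to\tm{up}\,(\tm{left}\,\nt{Cell}_{\mathit{acc}})$ and, for $\gamma\in\Gamma$,
\[
\nt{Cell}_\gamma\to\tm{if}\ \tm{start}\ \tm w_\gamma\
\Bigl(\tm{up}\bigvee_{g(\alpha,\beta,\eta)=\gamma}
\tm{left}\,(\tm{left}\,\nt{Cell}_\alpha)\land
\tm{left}\,\nt{Cell}_\beta\land\nt{Cell}_\eta\Bigr).
\]
By \eqref{eq:tableau} and induction on $h$, we have
$\nt{Cell}_\gamma\Downarrow_{(h,i)}[K(h,i)=\gamma]$. So the program returns
$[w\in L]$.

\medskip\noindent\emph{Counters for $k\ge1$.}
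Now $h$ and $i$ are too large to be positions, so we pass them as arguments. Use
width $m$, with $\tm{next}(p)=p+1\bmod m$ and $\tm{last}(p)=[p=m-1]$. Say that a
closed ground term \emph{is the Boolean $b$} if it has the bit $b$ at every
position.

Let $N_1=\T$ and $N_{j+1}=N_j\to\T$, so that $N_j$ has order $j-1$. Closed terms
of type $N_j$ represent numbers $\ell<\exp_j(m)$ as follows.
\begin{itemize}
\item A term of type $N_1$ represents $\ell$ if its bits at positions
$0,\dots,m-1$ spell $\ell$ in binary, most significant bit first.
\item A term $t$ of type $N_{j+1}$ represents $\ell$ if, whenever $u$ of type
$N_j$ represents $i$, the term $t\,u$ is the Boolean equal to the bit of weight
$2^i$ in $\ell$.
\end{itemize}
For $1\le j<k$, take the rules
\[
\begin{aligned}
\nt{Head}\,x&\to\tm{if}\ \tm{last}\ (\tm{next}\,x)\ (\tm{next}\,(\nt{Head}\,x))\\[3pt]
\nt{Max}_1&\to1\\
\nt{Low}_1\,x&\to\tm{last}\lor\tm{next}\,(\neg x\land\nt{Low}_1\,x)\\
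\nt{Dec}_1\,x&\to x\oplus\nt{Low}_1\,x\\
\nt{Zero}_1\,x&\to\nt{Head}\,(\neg x\land\nt{Low}_1\,x)\\[3pt]
\nt{Max}_{j+1}\,y&\to1\\
\nt{Low}_{j+1}\,x\,y&\to\nt{Zero}_j\,y\lor
 \bigl(\neg(x\,(\nt{Dec}_j\,y))\land\nt{Low}_{j+1}\,x\,(\nt{Dec}_j\,y)\bigr)\\
\nt{Dec}_{j+1}\,x\,y&\to x\,y\oplus\nt{Low}_{j+1}\,x\,y\\
\nt{Zero}_{j+1}\,x&\to\neg(x\,\nt{Max}_j)\land\nt{Low}_{j+1}\,x\,\nt{Max}_j .
\end{aligned}
\]
The types are $\nt{Head}:\T\to\T$, $\nt{Max}_j:N_j$,
$\nt{Low}_j,\nt{Dec}_j:N_j\to N_j$ and $\nt{Zero}_j:N_j\to\T$. If
$t\Downarrow_0b$, then $\nt{Head}\,t$ is the Boolean $b$, by downward induction
on the position.

We claim that $\nt{Max}_j$ represents $\exp_j(m)-1$, and that whenever $t$ of
type $N_j$ represents $\ell$,
\begin{itemize}
\item $\nt{Dec}_j\,t$ represents $\ell-1\bmod\exp_j(m)$, and
\item $\nt{Zero}_j\,t$ is the Boolean $[\ell=0]$.
\end{itemize}
The proof is by induction on $j$. The claim about $\nt{Max}_j$ is immediate.
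Each bit of $\nt{Low}_j\,t$ tells whether all less significant bits of $\ell$
vanish. This follows from the rule for $\nt{Low}_j$ by an inner induction,
starting at the least significant bit, where the left disjunct stops the
recursion. Subtracting $1$ flips exactly the bits marked by $\nt{Low}_j\,t$.
Finally, $\ell=0$ exactly when its most significant bit vanishes and is so
marked. This proves the claim.

\medskip\noindent\emph{Part (a) for $k\ge1$.}
Let $C(z)$ be the initial content of cell $z\ge0$ of the infinite tape. Thus
$C(z)=\square$ for $z\ge m$, and $C(i)=K(0,i)$ for $i<M$. Let
$\tm w_\gamma(p)=[C(p)=\gamma]$. Omitting the subscript $k$, and with $x,y$ of
type $N_k$, add the rules
\[
\begin{aligned}
\nt{Init}_\gamma\,y&\to\tm{if}\ (\nt{Zero}\,y)\ \tm w_\gamma\
 \bigl(\tm{if}\ \tm{last}\ [\gamma=\square]\
 (\tm{next}\,(\nt{Init}_\gamma\,(\nt{Dec}\,y)))\bigr)\\
\nt{Cell}_\gamma\,x\,y&\to\tm{if}\ (\nt{Zero}\,x)\
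 (\nt{Head}\,(\nt{Init}_\gamma\,y))\\
&\qquad\Bigl(\bigvee_{g(\alpha,\beta,\eta)=\gamma}
 \nt{Cell}_\alpha\,x^-\,y^{--}\land\nt{Cell}_\beta\,x^-\,y^-\land
 \nt{Cell}_\eta\,x^-\,y\Bigr)\\
S&\to\nt{Cell}_{\mathit{acc}}\,\nt{Max}\,\nt{Max},
\end{aligned}
\]
where $t^-$ abbreviates $\nt{Dec}\,t$. Let $t$ and $u$ represent $h$ and $i$. By
induction on $i$, we have $\nt{Init}_\gamma\,u\Downarrow_p[C(i+p)=\gamma]$ for
every $p$. Then, by \eqref{eq:tableau} and induction on $h$, the term
$\nt{Cell}_\gamma\,t\,u$ is the Boolean $[K(h,i)=\gamma]$. So the program
returns $[w\in L]$.

In both cases the program has order $k$ and does not depend on $w$, and the
interpretation is computable in logarithmic space. Flattening gives (a).

\medskip\noindent\emph{Part (b).}
We split the vectors of the flat program from (a) into bits. Let $m$ now denote
the width of $I_w$. In every type, recursively repeat each argument $m$ times;
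this preserves the order. Make copies $x^p$ and $F^p$ of all variables and
non-terminals, one for each position $p$. On terminal-free terms put
\[
(t\,u)^p=t^p\,u^0\cdots u^{m-1}.
\]
The rule for $F^p$ takes all copies of the parameters of $F$. Its body is
\[
c(p),\qquad \tm{id}\ t^{\pi(p)},\qquad\text{or}\qquad\tm{if}\,t^p\,u^p\,v^p,
\]
according as the body of $F$ is $c$, $\pi\,t$ or $\tm{if}\,t\,u\,v$. The start
symbol is $S^0$. The translation commutes with substitution. So, for
terminal-free $t$, induction on derivations shows that $t\Downarrow_pb$ implies
$t^p\Downarrow_0b$. Because the original program is fixed, the new one has size
polynomial in $m$ and can be written out in logarithmic space.
\end{proof}

It remains to let an automaton evaluate a flat program. Given an interpretation
$I$, let $\mathcal A_I$ be the trivial APT whose states $(p,b)$ are pairs of a
position and a bit. Its initial state is $(0,1)$, and
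\[
\begin{aligned}
\delta((p,b),c)&=\TRUE\text{ if }c(p)=b,\text{ and }\FALSE\text{ otherwise},\\
\delta((p,b),\pi)&=(1,(\pi(p),b)),\\
\delta((p,b),\tm{if})&=\bigl((1,(p,1))\land(2,(p,b))\bigr)\lor
                      \bigl((1,(p,0))\land(3,(p,b))\bigr).
\end{aligned}
\]
By \eqref{eq:acc} and induction on derivations, $t\Downarrow_pb$ implies that
$(p,b)\in\Acc(t)$ and $(p,1-b)\notin\Acc(t)$. Hence, if a program returns $b$
under $I$, then $\mathcal A_I$ accepts its tree exactly when $b=1$.

Apply Proposition~\ref{prop:program} with $k=n$ to an $n$-EXPTIME complete
language. In part~(a) the scheme is fixed. In part~(b) the interpretation is
fixed, and so is the automaton. We obtain:

\begin{thm}\label{thm:trivhard}
Model checking order-$n$ schemes against trivial APT is $n$-EXPTIME hard for a
fixed scheme, and also for a fixed automaton with two states.
\end{thm}

Together with Theorem~\ref{thm:buchi}, this proves Theorem~\ref{thm:main}(i).

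\section{Disjunctive APT and Their Model Checking Problem}\label{sec:disj}

\subsection{Upper Bound}

\begin{thm}\label{thm:disjupper}
For $n\ge1$, model checking order-$n$ schemes against disjunctive APT is in
$(n-1)$-EXPTIME.
\end{thm}

\begin{proof}
A satisfiable formula without $\land$ is satisfied by at most one atom taken
from any satisfying set. So we need only consider runs that are single paths,
and the usual conversion from parity to B\"uchi word automata applies. For each
even priority $e$, add a copy of the states of priority at most $e$. Transitions
in this copy stay in it, with atoms of larger priority replaced by $\FALSE$. In
the original transitions, replace each atom by its disjunction with all its
copies. Let $B$ consist of the states of priority $e$ in the copy for $e$, for
all $e$. The result is an equivalent disjunctive B\"uchi APT of polynomial size.

A union of two sets of atoms satisfies a formula without $\land$ exactly when
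one of the two sets does. Hence every $\hat a$ preserves the reflexive relation
\[
U=\{(X,X',X\cup X')\mid X,X'\subseteq Q\}.
\]
We may therefore apply Proposition~\ref{prop:exact} with
$\mathcal R=\{\subseteq,U\}$. It remains to count.

Let $\kappa$ have order $1$ and $r$ arguments, so that
$\Arg_\kappa=(2^Q)^{2r}$. Call a tuple in $\Arg_\kappa$ \emph{basic} if it
contains at most one state in total. There are $2r|Q|+1$ basic tuples. An
element $f\in D_\kappa$ satisfies $f(e\cup e')=f(e)\cup f(e')$, and therefore
\begin{equation}\label{eq:basic}
f(e)=\bigcup\{f(e')\mid e'\subseteq e,\ e'\text{ basic}\}.
\end{equation}
Conversely, the right-hand side defines an element of $D_\kappa$ for any choice
of values on the basic tuples. So $D_\kappa$ has at most $\exp_1(\poly(s))$
elements and can be listed in that time. This is one exponential less than
before.

Suppose $n\ge2$. Starting from this bound, \eqref{eq:count} gives
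$|\Arg_\kappa|\le\exp_{j-1}(\poly(s))$ and $|D_\kappa|\le\exp_j(\poly(s))$ for
types of order $j\ge2$. Types of order at most $1$ have
$|\Arg_\kappa|\le\exp_1(\poly(s))$. So the algorithm in the proof of
Theorem~\ref{thm:buchi} lists the argument domains, and computes $Z^*$, in time
$\exp_{n-1}(\poly(s))$.

Suppose $n=1$. Store each $Y_F$ and $Z_F$ by its values on basic tuples only.
All variables are ground and all symbols in a body are fully applied. A body can
therefore be evaluated on a basic tuple in polynomial time, using
\eqref{eq:basic} for non-terminals and $\delta$ for terminals. Each strict step
of an iteration changes a stored value, so the iterations have polynomial
length.
\end{proof}

\subsection{Lower Bound}\label{sec:disjlower}

A disjunctive APT cannot check a condition and a branch in parallel. We
therefore give each Boolean two continuations, so that the checks happen in
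sequence.

Take a flat vector program of order $k$. Replace $\T$ by $\T\to\T\to\T$ in the
types of its variables and non-terminals. This raises every order by exactly
one, and terminal-free terms remain well typed. Change the rules as follows,
where $y$ and $z$ are new ground variables:
\[
\begin{array}{lcl}
F\,\bar x\to c&\text{becomes}&F\,\bar x\,y\,z\to c\,y\,z,\\[2pt]
F\,\bar x\to\pi\,t&\text{becomes}&
 F\,\bar x\,y\,z\to\pi\,\bigl(t\,(\bar\pi\,y)\,(\bar\pi\,z)\bigr),\\[2pt]
F\,\bar x\to\tm{if}\,t\,u\,v&\text{becomes}&
 F\,\bar x\,y\,z\to\tm{id}\,\bigl(t\,(u\,y\,z)\,(v\,y\,z)\bigr).
\end{array}
\]
Each $c$ is now a binary terminal, and $\bar\pi$ is a new unary terminal. Add
constants $\tm{yes}$ and $\tm{no}$, and a new start rule
$S'\to\tm{id}\,(S\,\tm{yes}\,\tm{no})$. The resulting scheme has order $k+1$ and
depends only on the program.

Given an interpretation $I$, let $\mathcal D_I$ be the disjunctive APT whose
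states are the positions, all of priority $1$. Its initial state is $0$, and
\[
\begin{gathered}
\delta(p,c)=(1,p)\text{ if }c(p)=1,\text{ and }(2,p)\text{ otherwise},\\
\delta(p,\pi)=(1,\pi(p)),\qquad\delta(p,\bar\pi)=(1,\pi^{-1}(p)),\qquad
\delta(p,\tm{yes})=\TRUE,\qquad\delta(p,\tm{no})=\FALSE.
\end{gathered}
\]

\begin{lem}\label{lem:cont}
Let $t$ be terminal-free, and suppose that $t\Downarrow_pb$ in the program.
Then, for all closed ground terms $s_1,s_0$ of the new scheme,
\[
p\in\Acc(t\,s_1\,s_0)\iff p\in\Acc(s_b).
\]
\end{lem}

\begin{proof}
We use \eqref{eq:acc} and induction on the derivation. The term $t$ unfolds to
one of three forms.

If it unfolds to $c$, the claim is the definition of $\delta(p,c)$.

If it unfolds to $\pi\,u$, then $u\Downarrow_{\pi(p)}b$. The left-hand side is
equivalent to $\pi(p)\in\Acc(u\,(\bar\pi\,s_1)\,(\bar\pi\,s_0))$. By induction
this is equivalent to $\pi(p)\in\Acc(\bar\pi\,s_b)$, that is, to
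$p\in\Acc(s_b)$.

If it unfolds to $\tm{if}\,u\,v_1\,v_0$, then $u\Downarrow_pb'$ and
$v_{b'}\Downarrow_pb$ for some $b'$. The left-hand side is equivalent to
$p\in\Acc(u\,(v_1\,s_1\,s_0)\,(v_0\,s_1\,s_0))$. Two uses of the induction
hypothesis turn this into $p\in\Acc(v_{b'}\,s_1\,s_0)$ and then into
$p\in\Acc(s_b)$.
\end{proof}

So, if the program returns $b$ under $I$, then $\mathcal D_I$ accepts the tree
of $S'$ exactly when $b=1$. Apply the two parts of
Proposition~\ref{prop:program} with $k=n-1$ to an $(n-1)$-EXPTIME complete
language. We obtain:

\begin{thm}\label{thm:disjhard}
Model checking order-$n$ schemes against disjunctive APT is $(n-1)$-EXPTIME hard
for a fixed scheme, and also for a fixed automaton with one state.
\end{thm}

Together with Theorem~\ref{thm:disjupper}, this completes the proof of
Theorem~\ref{thm:main}.

\subsection{Path Properties}

The reduction also applies to two particular properties of the generated tree:
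\textsc{Reachability}, that some node carries a given label, and
\textsc{Finiteness}.

\begin{cor}
For $n\ge1$, \textsc{Reachability} and \textsc{Finiteness} are $(n-1)$-EXPTIME
complete for order-$n$ schemes.
\end{cor}

\begin{proof}
A one-state disjunctive APT can guess a path to the given label. Another can
guess an infinite path, which exists exactly when the tree is infinite. So
Theorem~\ref{thm:disjupper} gives the upper bounds.

For hardness, apply the translation of Section~\ref{sec:disjlower} to $P_w$, and
replace the bodies $1\,y\,z$ and $0\,y\,z$ by $\tm{id}\,y$ and $\tm{id}\,z$. The
induction of Lemma~\ref{lem:cont} now shows that, if $t\Downarrow_0b$, the tree
of $t\,s_1\,s_0$ is a finite chain of unary nodes followed by the tree of $s_b$.
Hence the generated tree contains $\tm{yes}$ exactly when $w\in L$. If we
replace $\tm{no}$ by a non-terminal with the rule
$\nt{Loop}\to\tm{id}\,\nt{Loop}$, the tree is finite exactly when $w\in L$.
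\end{proof}

\begin{rem}
The application to resource usage verification in \cite[Section~5]{KO11}
consists of a reduction to disjunctive APT and a reduction from
\textsc{Reachability}. Those reductions can be used unchanged with
Theorem~\ref{thm:disjupper} and the corollary above. The lower bound for
\textsc{Finiteness} was left open in~\cite{KO11}. We claim no priority for it;
compare Parys's results on the diagonal problem~\cite{Par17}.
\end{rem}

\section{Related Work}\label{sec:related}

The upper bound for trivial APT alone already has short proofs. They use finite
models (Aehlig~\cite{Aeh}, Salvati and Walukiewicz~\cite{SW15a}) or reduce the
order one step at a time (Parys~\cite{Par20}). Here that bound is a special case
of the argument needed for disjunctive APT.

The model of Section~\ref{sec:upper} is a two-priority version of a known
construction, in which arguments are indexed by priorities and recursion is an
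alternating fixpoint. Forms of it appear in the work of Grellois and
Melli\`es~\cite{GM}, Salvati and Walukiewicz~\cite{SW15b}, Kobayashi, Lozes and
Bruse~\cite{KLB}, and Walukiewicz~\cite{Wal}, and it corresponds to the type
system of~\cite{KO09}. Those papers treat arbitrary parity automata. What we add
is the short proof of Proposition~\ref{prop:exact} for the B\"uchi case, and its
independence of $\mathcal R$. The relation $\le_k$ is step-indexed in the manner
of Appel and McAllester~\cite{AM}. Cutting a model down to the elements that
preserve given relations is also a classical device; see Sieber~\cite{Sie}.

The reason for the saving, namely that a single path enters at most one argument
of a first-order function, is due to Kobayashi and Ong~\cite{KO11}. They impose
this restriction on types and appeal to the completeness proof of the type
system. Expressing it as preservation of $U$ removes the need for a second
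completeness argument. Clairambault, Grellois and Murawski~\cite{CGM} account
for savings of this kind through linear types, using extended notions of scheme
and automaton. Asada and Kobayashi~\cite{AK} and Asada, Katsura and
Kobayashi~\cite{AKK} lower the order by one at polynomial cost, for word
grammars and for may-reachability respectively. Combined with~\cite{Par20},
this yields the saving for reachability. Parys's order reduction for parity
conditions~\cite{Par21} costs an exponential at every step.

For the lower bounds, Cachat and Walukiewicz~\cite{CW} give a direct hardness
proof for games on higher-order pushdown automata. To reach schemes, it must
still be combined with a translation such as that of~\cite{KNU}. Our program
instead follows Jones~\cite{Jon}, who represents large numbers by functions from
bit addresses to bits and computes the tape contents by recursion on time.
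Related constructions are used by Kop and Simonsen~\cite{KS} and, for
higher-order fixpoint logic, by Axelsson, Lange and Somla~\cite{ALS}. Encoding
Booleans by two continuations is Church's encoding, and the trade of alternation
for one order is studied in~\cite{AKK}. Our use of bit vectors whose positions
are automaton states is what allows a single program to give all four lower
bounds.

\section{Conclusion}

We have reproved the theorem of Kobayashi and Ong from the definitions, with one
model for the upper bounds and one program for the lower bounds. In the model,
the gap of one exponential arises because a union-preserving first-order
function has a description of polynomial size. In the program, it arises because
evaluating a Boolean along a single path requires two continuations, and hence
one more order.

\begin{thebibliography}{99}\small

\bibitem{Aeh} K.~Aehlig. A finite semantics of simply-typed lambda terms for
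infinite runs of automata. \emph{Logical Methods in Computer Science}, 3(3),
2007.

\bibitem{AM} A.~W. Appel and D.~McAllester. An indexed model of recursive types
for foundational proof-carrying code. \emph{ACM TOPLAS}, 23(5), 2001.

\bibitem{AKK} K.~Asada, H.~Katsura, and N.~Kobayashi. On higher-order
reachability games vs may reachability. arXiv:2203.08416.

\bibitem{AK} K.~Asada and N.~Kobayashi. Size-preserving translations from
order-$(n+1)$ word grammars to order-$n$ tree grammars. In \emph{FSCD}, 2020.

\bibitem{ALS} R.~Axelsson, M.~Lange, and R.~Somla. The complexity of model
checking higher-order fixpoint logic. \emph{Logical Methods in Computer
Science}, 3(2), 2007.

\bibitem{CW} T.~Cachat and I.~Walukiewicz. The complexity of games on higher
order pushdown automata. arXiv:0705.0262, 2007.

\bibitem{CGM} P.~Clairambault, C.~Grellois, and A.~S. Murawski. Linearity in
higher-order recursion schemes. \emph{Proc.\ ACM Program.\ Lang.}, 2(POPL):39,
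2018.

\bibitem{Eng} J.~Engelfriet. Iterated stack automata and complexity classes.
\emph{Information and Computation}, 95(1):21--75, 1991.

\bibitem{GM} C.~Grellois and P.-A. Melli\`es. Finitary semantics of linear logic
and higher-order model-checking. In \emph{MFCS}, 2015. arXiv:1502.05147.

\bibitem{Jon} N.~D. Jones. The expressive power of higher-order types or, life
without CONS. \emph{Journal of Functional Programming}, 11(1), 2001.

\bibitem{KNU} T.~Knapik, D.~Niwi\'nski, and P.~Urzyczyn. Higher-order pushdown
trees are easy. In \emph{FoSSaCS}, LNCS 2303, pages 205--222, 2002.

\bibitem{KLB} N.~Kobayashi, \'E.~Lozes, and F.~Bruse. On the relationship
between higher-order recursion schemes and higher-order fixpoint logic. In
\emph{POPL}, 2017.

\bibitem{KO09} N.~Kobayashi and C.-H.~L. Ong. A type system equivalent to the
modal mu-calculus model checking of higher-order recursion schemes. In
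\emph{LICS}, pages 179--188, 2009.

\bibitem{KO11} N.~Kobayashi and C.-H.~L. Ong. Complexity of model checking
recursion schemes for fragments of the modal mu-calculus. \emph{Logical Methods
in Computer Science}, 7(4:09), 2011.

\bibitem{KS} C.~Kop and J.~G. Simonsen. Complexity hierarchies and higher-order
cons-free term rewriting. \emph{Logical Methods in Computer Science}, 13(3:8),
2017.

\bibitem{Ong} C.-H.~L. Ong. On model-checking trees generated by higher-order
recursion schemes. In \emph{LICS}, pages 81--90, 2006.

\bibitem{Par17} P.~Parys. The complexity of the diagonal problem for recursion
schemes. In \emph{FSTTCS}, 2017.

\bibitem{Par20} P.~Parys. Higher-order nonemptiness step by step. In
\emph{FSTTCS}, 2020. arXiv:2009.08174.

\bibitem{Par21} P.~Parys. Higher-order model checking step by step. In
\emph{ICALP}, 2021. arXiv:2105.01861.

\bibitem{SW15a} S.~Salvati and I.~Walukiewicz. Using models to model-check
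recursive schemes. \emph{Logical Methods in Computer Science}, 11(2), 2015.

\bibitem{SW15b} S.~Salvati and I.~Walukiewicz. A model for behavioural
properties of higher-order programs. In \emph{CSL}, 2015.

\bibitem{Sie} K.~Sieber. Reasoning about sequential functions via logical
relations. In \emph{Applications of Categories in Computer Science}. Cambridge
University Press, 1992.

\bibitem{Wal} I.~Walukiewicz. LambdaY-calculus with priorities. In \emph{LICS},
2019.

\end{thebibliography}
\end{document}
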